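\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcoro}[introtheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssq}{\subseteq}
\newcommand{\mc}{\mathcal}
\newcommand{\Leb}{\operatorname{Leb}}

\title[A classification of Birkhoff spectra]{A classification of Birkhoff spectra of fat Cantor sets and symbolic almost one-to-one extensions}
\author{Claude}
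\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Birkhoff spectrum of a subset of a dynamical system is the set of all asymptotic frequencies with which orbits visit it. Fuhrmann showed that the spectrum of the discontinuity set of an almost one-to-one extension of minimal subshifts is an interval if no fibre has more than two elements, and that it may have a gap at zero otherwise.

We determine all the spectra that occur. Apart from $\{0\}$, they are the analytic subsets of $[0,1)$ which contain $0$ and have a positive largest element. Each of them is realised by an extension with at most three elements in each fibre. Over a subshift with finitely many ergodic measures, however, finite fibres force an interval at the top of the spectrum, and we show that this is the only restriction. The interval theorem itself remains true if just almost every fibre has at most two elements.

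The same analytic sets are precisely the Birkhoff spectra of fat Cantor sets under any given irrational rotation. This settles a problem of Kwietniak.
\end{abstract}

\maketitle

\section{Introduction}
Consider the rotation of the circle $\T^1$ by an irrational angle $\omega$, and a Cantor set $C\ssq\T^1$ which is \emph{fat}, that is, of positive Lebesgue measure. The \emph{Birkhoff spectrum} $S_C$ consists of all numbers which, for some $\theta\in\T^1$, are accumulation points of the averages
\[
 \frac1n\sum_{t=0}^{n-1}\one_C(\theta+t\omega)\qquad(n\in\N).
\]
The theorems of Baire and Birkhoff, together with unique ergodicity, give
\[
 \{0,\Leb(C)\}\ssq S_C\ssq[0,\Leb(C)].
\]
Kwietniak \cite{Kw} asked what else can be said about $S_C$. The question is relevant to irregular and weak model sets, whose windows have boundaries of positive measure, see \cite{BJL,HR}.

The first answers are due to Fuhrmann \cite{F}. He found, for each $\omega$, one fat Cantor set with $S_C=[0,\Leb(C)]$ and another one whose spectrum has a gap at $0$. Both come from a symbolic version of the problem. Let $\pi\colon(\hat\Sigma,\sigma)\to(\Sigma,\sigma)$ be an almost $1$-to-$1$ factor map between minimal subshifts, and let
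\[
 D=\{x\in\Sigma\colon y_0\neq z_0\text{ for some }y,z\in\pi^{-1}(x)\}
\]
be its \emph{discontinuity set}, with Birkhoff spectrum $S_D$ under the shift. The main theorem of \cite{F} says that $S_D=[0,\sup_\mu\mu(D)]$ if every fibre has at most two elements; the supremum is over the invariant measures of $\Sigma$. It is also shown there that three elements allow for a gap at $0$. Whether a non-trivial spectrum can be as small as $\{0\}\cup\{\mu(D)\colon\mu\text{ invariant}\}$ is posed as an open problem.

In this article, we classify the Birkhoff spectra in both settings.

\subsection{Main results}
Recall that a non-empty set of reals is \emph{analytic} if it is a continuous image of $\N^\N$. Every non-empty Borel set is analytic. We call $S\ssq[0,1)$ \emph{admissible} if it is analytic, contains $0$, and has a largest element which is positive. In a minimal system, the spectrum of a closed nowhere dense set is either $\{0\}$ or admissible, see Proposition~\ref{prop: admissible}.

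Our first result describes how small fibres restrict the spectrum further. Its first part extends \cite[Theorem~A]{F}.

\begin{introtheorem}\label{thm: A}
Let $\pi\colon(\hat\Sigma,\sigma)\to(\Sigma,\sigma)$ be an almost $1$-to-$1$ factor map between minimal subshifts with $a=\sup_\mu\mu(D)>0$.
\begin{enumerate}[(i)]
\item If for each ergodic measure of $\Sigma$ almost every fibre has at most two elements, then $S_D=[0,a]$.
\item If $\Sigma$ has finitely many ergodic measures, and for each of them almost every fibre is finite, then $S_D\supseteq[a',a]$ for some $a'<a$.
\end{enumerate}
\end{introtheorem}

Our second result is a converse. It also shows that neither finiteness assumption in (ii) can be dropped. We say that an extension $\hat\Sigma$ of $\Sigma$ \emph{realises} an admissible set $S$ if it is a minimal subshift, it is almost $1$-to-$1$, $S_D=S$, and $\mu(D)=\max S$ for every invariant measure $\mu$ of $\Sigma$.

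\begin{introtheorem}\label{thm: B}
Let $S$ be admissible and $a=\max S$.
\begin{enumerate}[(i)]
\item Every infinite minimal subshift has an extension which realises $S$ and whose fibres are all countable.
\item If $S\supseteq[a',a]$ for some $a'<a$, this extension can be chosen with at most three elements in each fibre. If $S=[0,a]$, two elements suffice.
\item Whatever $S$ is, some minimal subshift has an extension which realises $S$ and has at most three elements in each fibre.
\end{enumerate}
\end{introtheorem}

Thus two-element fibres allow only intervals, whereas three-element fibres allow every admissible set. The case $S=\{0,a\}$ answers the above question from \cite{F} in the affirmative. Over a fixed base, the two theorems combine as follows.

\begin{introcoro}\label{cor: C}
Let $\Sigma$ be an infinite minimal subshift with finitely many ergodic measures. Apart from $\{0\}$, the spectra of the minimal subshifts which are almost $1$-to-$1$ extensions of $\Sigma$ are exactly
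\begin{enumerate}[(i)]
\item the intervals $[0,a]$ with $0<a<1$, if fibres have at most two elements;
\item the admissible sets which contain a non-degenerate interval ending at their maximum, if fibres have at most $q$ elements for a given $q\geq3$, and likewise if they are only required to be finite;
\item all admissible sets, if fibres are countable, and likewise if they are unrestricted.
\end{enumerate}
\end{introcoro}

For a given base with infinitely many ergodic measures, (i) and (iii) remain valid, but we do not determine the analogue of (ii).

Finally, we turn to Kwietniak's problem, which we solve in every infinite minimal system.

\begin{introtheorem}\label{thm: D}
Let $(X,T)$ be an infinite minimal system, $\mu$ an ergodic measure, and $S$ an admissible set. There is a nowhere dense Cantor set $C\ssq X$ with $\mu(C)=\max S$ such that $\lim_{n\to\infty}\frac1n\sum_{t=0}^{n-1}\one_C(T^tx)$ exists for every $x\in X$, and the set of these limits is $S$.

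In particular, under any given irrational rotation, the Birkhoff spectra of fat Cantor sets are precisely the admissible sets.
\end{introtheorem}

For instance, $S_C$ can be $\{0,1/2\}$, or the set of rationals in $[0,1/2]$, or a set which is not Borel.

Closed sets with a two-point spectrum are implicit in the theory of algorithmic randomness. For computable ergodic maps, Martin-L\"of random points visit each effectively closed set with frequency equal to its measure \cite{BDHMS,FGMN}. Applied to an effectively closed set of positive measure which consists of random points, this yields such an example. Proposition~\ref{prop: two point} is a version of this fact with prescribed measure, which we prove without using computability.

\subsection{Outline}
Section~\ref{sec: prelim} fixes terminology and collects the standard results we rely on. In Section~\ref{sec: minimal}, we show that an extension can be made minimal without changing its discontinuity set or enlarging its fibres. Section~\ref{sec: interval} contains the proof of a more general form of Theorem~\ref{thm: A}. Theorem~\ref{thm: B} is proven in Section~\ref{sec: realisation} and Theorem~\ref{thm: D} in Section~\ref{sec: cantor}. In both cases, we first construct a set with a small spectrum and then add a null set of orbits which carry the remaining frequencies.

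\section{Preliminaries}\label{sec: prelim}
For background on ergodic theory and descriptive set theory, we refer to \cite{W} and \cite{Ke}.

\subsection{Basic notions}
A \emph{system} $(X,T)$ is a homeomorphism $T$ of a compact metric space $(X,d)$. It is \emph{minimal} if all orbits are dense. In that case, all forward and backward orbits are dense, and invariant measures have full support. If, in addition, $X$ is infinite, there are no periodic points and invariant measures have no atoms. A \emph{Cantor minimal system} is a minimal system on a Cantor set; every infinite minimal subshift is one. All measures are Borel probability measures. A factor map is \emph{almost $1$-to-$1$} if one of its fibres is a singleton.

For a function $g$ on $X$, put $A_ng=\frac1n\sum_{t=0}^{n-1}g\circ T^t$. The \emph{Birkhoff spectrum} $S_C$ of $C\ssq X$ is the set of all accumulation points of the sequences $(A_n\one_C(x))_n$ with $x\in X$. The accumulation points of such a sequence depend only on the orbit of $x$. They form an interval, because consecutive terms differ by at most $1/n$.

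In a minimal system, a closed set $C$ is nowhere dense if and only if arbitrarily long orbit segments avoid it. If so, every forward and every backward orbit contains such segments, and the points whose entire orbit avoids $C$ form a dense $G_\delta$ set.

\begin{prop}\label{prop: admissible}
Let $(X,T)$ be minimal, $C\ssq X$ closed and nowhere dense, and $a=\sup_\mu\mu(C)$. Then the supremum is attained by an ergodic measure, $a<1$, and $S_C$ is analytic with $\{0,a\}\ssq S_C\ssq[0,a]$.
\end{prop}
\begin{proof}
Except for analyticity, this is essentially contained in \cite[Section~4]{F}. The map $\mu\mapsto\mu(C)$ is upper semicontinuous, so it has a maximum. By ergodic decomposition, an ergodic measure attains it. Full support gives $a<1$, Birkhoff's theorem gives $a\in S_C$, and an orbit avoiding $C$ gives $0\in S_C$. Weak-$*$ limits of empirical measures are invariant, so $S_C\ssq[0,a]$ by the Portmanteau Theorem. Finally, $S_C$ is the projection of the Borel set of all $(x,\nu)$ with $\liminf_nA_n\one_C(x)\leq\nu\leq\limsup_nA_n\one_C(x)$.
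\end{proof}

\subsection{Blocks}
Let $(X,T)$ be a Cantor minimal system and $B\ssq X$ non-empty and clopen. Cutting each orbit just before its visits to $B$ divides it into \emph{$B$-blocks}. These are the segments $(x,Tx,\ldots,T^{h-1}x)$, where $x\in B$ has first return time $h$. Their lengths are bounded. The length of the block containing a point, and the position of the point in it, are locally constant. By shrinking $B$, we can make all blocks as long as we wish. If the proportion of a Borel set $E$ in each block lies in $[\alpha,\beta]$, then so do $S_E$ and $\mu(E)$ for every invariant $\mu$.

\subsection{Three classical results}
First, every uncountable Borel subset of a compact metric space contains a Cantor set $P_0$, and for each meagre $E\ssq P_0\times P_0$ there is a Cantor set $P\ssq P_0$ with $(p,p')\notin E$ for all distinct $p,p'\in P$ (Mycielski's theorem), see \cite[Theorems~13.6 and~19.1]{Ke}. We apply this to the orbit relation. On $P_0$, it is a countable union of closed graphs and hence meagre. We obtain

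\begin{lem}\label{lem: wandering}
In an infinite minimal system, every uncountable Borel set contains a Cantor set $P$ whose iterates $T^tP$ $(t\in\Z)$ are pairwise disjoint. Such a set is null for every invariant measure.
\end{lem}

Second, for every invariant $\mu$ and every $g\geq0$, the maximal function $Mg=\sup_nA_ng$ satisfies
\begin{equation}\label{eq: maximal}
 \|Mg\|_{L^2(\mu)}\leq2\|g\|_{L^2(\mu)},
\end{equation}
see \cite[Section~1.6]{Kre}.

Third, by the Jewett--Krieger Theorem \cite{J,Kri}, every ergodic automorphism of a non-atomic standard probability space is measurably isomorphic to a uniquely ergodic Cantor minimal system.

\section{Symbolic extensions and minimality}\label{sec: minimal}
Let $(X,T)$ be minimal and $\mc A$ a finite alphabet. In this article, a \emph{symbolic extension} of $X$ is a non-empty closed set $Y\ssq X\times\mc A^\Z$ which is invariant under $T\times\sigma$. It projects onto $X$. Its \emph{fibres} are the sets $Y_x=\{y\colon(x,y)\in Y\}$, and its \emph{discontinuity set} is the closed set
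\[
 D(Y)=\{x\in X\colon y_0\neq z_0\text{ for some }y,z\in Y_x\}.
\]
The fibre $Y_x$ is a singleton if and only if the orbit of $x$ avoids $D(Y)$. Hence $Y$ is almost $1$-to-$1$ if and only if $D(Y)$ is nowhere dense.

A factor map $\pi\colon\hat\Sigma\to\Sigma$ defines the symbolic extension $\{(\pi(y),y)\colon y\in\hat\Sigma\}$, with the same fibres and discontinuity set. Conversely, a symbolic extension of a subshift is a subshift over the product alphabet, and the two definitions of the discontinuity set agree.

The next statement frees us from having to check minimality in our constructions. Its proof inserts prescribed patterns along sparse pieces of orbits, an idea familiar from the almost $1$-to-$1$ extensions of \cite{FW,DL}.

\begin{prop}\label{prop: minimal}
Let $Y$ be a symbolic extension of a Cantor minimal system $(X,T)$ with $D=D(Y)$ nowhere dense. Then there is a minimal symbolic extension $\hat Y$ with $D(\hat Y)=D$ and $|\hat Y_x|\leq|Y_x|$ for all $x\in X$.
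\end{prop}
\begin{proof}
We may assume $D\neq\emptyset$. For $x\notin D$, let $c(x)$ be the common value of $y_0$ for $y\in Y_x$. As $Y$ is closed, $c$ is locally constant on $X\setminus D$. We are going to modify $c$ near $D$.

Take a sequence $(x^j,y^j)_{j\geq1}$ in $\{(x,y)\in Y\colon x\in D\}$ all of whose tails are dense in this set. Choose finite intervals $I_j\ssq\Z$ containing $0$ such that $T^ix^j\notin D$ whenever $i$ is among the first $j$ or the last $j$ elements of $I_j$. Put $H_j=\{i\in I_j\colon T^ix^j\in D\}$. We recursively choose non-empty clopen sets $V_j$ and write
\[
 E_j=\bigcup_{i\in H_j}T^iV_j,\qquad F_j=\bigcup_{i\in I_j}T^iV_j.
\]
We require that
\begin{enumerate}[(1)]
\item the sets $T^iV_j$ $(i\in I_j)$ are pairwise disjoint, and $T^iV_j$ lies within distance $1/j$ of $T^ix^j$;
\item $c=y^j_i$ on $T^iV_j$ for $i\in I_j\setminus H_j$;
\item $E_j\cap F_{j'}=\emptyset$ for $j'<j$;
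\item $F_j\cap D=\emptyset$.
\end{enumerate}
Conditions (1)--(3) hold whenever $V_j$ lies in a small enough neighbourhood of $x^j$; for (3), note that $F_{j'}$ is closed and disjoint from $D$. As $D$ is nowhere dense, we can ensure (4) as well.

The $E_j$ are clopen and pairwise disjoint, and $E_j$ lies within distance $1/j$ of $D$. Hence we obtain a locally constant function $\hat c$ on $X\setminus D$ by setting $\hat c=y^j_i$ on $T^iV_j$ for $i\in H_j$, and $\hat c=c$ elsewhere. Let $G$ be the set of points whose orbit avoids $D$, and let
\[
 \hat Y=\overline{\big\{\big(x,(\hat c(T^ix))_{i\in\Z}\big)\colon x\in G\big\}}.
\]
For $\hat y\in\hat Y_x$, we have
\begin{equation}\label{eq: determined}
 \hat y_i=\hat c(T^ix)\qquad\text{whenever }T^ix\notin D.
\end{equation}
So $D(\hat Y)\ssq D$, and the fibres over $G$ are singletons. These are dense in $\hat Y$ and belong to every non-empty closed invariant subset. Thus $\hat Y$ is minimal.

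Given $x\in D$ and $y\in Y_x$, pass to a subsequence with $(x^j,y^j)\to(x,y)$ and pick $v^j\in V_j\cap G$. Then $v^j\to x$ and $\hat c(v^j)=y^j_0=y_0$ for large $j$. Hence some $\hat y\in\hat Y_x$ has $\hat y_0=y_0$. This shows $D(\hat Y)=D$.

It remains to bound the fibres. By \eqref{eq: determined}, it suffices to show that each $\hat y\in\hat Y_x$ agrees with some $y\in Y_x$ on $\{i\colon T^ix\in D\}$. By compactness, it is enough to treat a finite subset $H\ssq[-L,L]$ of this set. Take $v_m\in G$ with $v_m\to x$ and $\hat c(T^iv_m)=\hat y_i$ for $i\in H$. If for infinitely many $m$ none of the points $T^iv_m$ $(i\in H)$ lies in $\bigcup_jE_j$, then a limit of the corresponding points of $Y$ over $v_m$ is as required.

Otherwise, for large $m$, let $j=j(m)$ be minimal such that $T^{i_0}v_m\in E_j$ for some $i_0\in H$. Each $E_j$ has positive distance from $D$, so $j(m)\to\infty$. Once $j>2L$, the choice of $I_j$ gives $v_m\in T^uV_j$ for some $u$ with $[u-L,u+L]\ssq I_j$. For $i\in H$, the point $T^iv_m$ therefore lies in $F_j$. It lies in no $E_{j'}$ with $j'>j$ by (3), and in no $E_{j'}$ with $j'<j$ by the minimality of $j$. So (1) and (2) give $\hat y_i=\hat c(T^iv_m)=y^j_{u+i}$. Since $d(T^ux^j,v_m)\leq1/j$, any limit of the points $(T^ux^j,\sigma^uy^j)\in Y$ lies over $x$ and agrees with $\hat y$ on $H$.
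\end{proof}

\section{Finite fibres force an interval in the spectrum}\label{sec: interval}
In this section, we prove Theorem~\ref{thm: A}. It follows from a criterion which reduces the problem to a property of ergodic measures. The device of taking the last good position before a long gap also appears in the proof of \cite[Theorem~A]{F}, in the language of Bratteli diagrams. Here, we run the argument with open sets, which makes null sets of large fibres harmless.

\begin{prop}\label{prop: criterion}
Let $p\colon(Z,T)\to(X,T)$ be a factor map with $X$ minimal, and let $D\ssq X$ be closed and nowhere dense. Let $g\colon Z\to\{0,1\}$ be continuous with $g\leq\one_D\circ p$. Given $\nu>0$, denote by $\mc E$ the set of ergodic measures $\lambda$ on $Z$ with $\int g\,d\lambda\geq\nu$. Suppose that $\mc E\neq\emptyset$ and that $g=\one_D\circ p$ holds $\lambda$-almost everywhere for each $\lambda\in\mc E$. Then $\nu\in S_D$.
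\end{prop}
\begin{proof}
Call an open set $U\ssq Z$ \emph{large} if $\lambda(U)>0$ for all $\lambda\in\mc E$. Let $\mc N$ be the compact set of all invariant measures with $\int g\,d\lambda\geq\nu$. By ergodic decomposition, a large set $U$ has positive measure for every $\lambda\in\mc N$. This has two consequences.

First, $U$ contains the closure of a large set. Indeed, write $U$ as an increasing union of open sets $V_i$ with $\overline{V_i}\ssq U$. The sets $\{\lambda\colon\lambda(V_i)>0\}$ are open, increasing, and cover $\mc N$. So one of them contains $\mc N$.

Second, there is $N$ such that
\begin{equation}\label{eq: avoid}
 \text{the sum of $g$ over any orbit segment of length $n$ outside $U$ is at most }\nu n+N.
\end{equation}
Otherwise, arbitrarily long segments outside $U$ would have average at least $\nu$. A limit of their empirical measures would lie in $\mc N$ and vanish on $U$.

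Given a large set $U$ and $i\in\N$, let $\Phi_i(U)$ be the set of $z\in U$ such that
\[
 A_n\one_D(p(z))<\nu\quad\text{and}\quad A_mg(z)>\nu-1/i\qquad\text{for some }n,m\geq i.
\]
This set is open, since $D$ is closed and $g$ is continuous. We claim that it is large.

Fix $\lambda\in\mc E$. For $\lambda$-almost every $z\in U$, we have $g=\one_D\circ p$ along the orbit of $z$ and $\lim_mA_mg(z)\geq\nu$. Take $L\geq i$ with $\nu L>N+1$. There is $t\geq1$ such that $T^sp(z)\notin D$ for $t\leq s<t+L$. Let $t_0\in[0,t)$ be maximal with $T^{t_0}z\in U$. By \eqref{eq: avoid},
\[
 \sum_{s=t_0}^{t+L-1}\one_D(T^sp(z))=\sum_{s=t_0}^{t-1}g(T^sz)\leq1+N+\nu(t-t_0)<\nu(t+L-t_0).
\]
Hence $T^{t_0}z\in\Phi_i(U)$. So almost every point of $U$ visits $\Phi_i(U)$, and $\lambda(\Phi_i(U))>0$. This proves the claim.

Starting with $U_0=Z$, we can now choose large sets $U_i$ with $\overline{U_i}\ssq\Phi_i(U_{i-1})$. They are non-empty because $\mc E\neq\emptyset$, so there is $z\in\bigcap_i\overline{U_i}$. As $g\leq\one_D\circ p$, the point $x=p(z)$ satisfies $\liminf_nA_n\one_D(x)\leq\nu\leq\limsup_nA_n\one_D(x)$.
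\end{proof}

The following contains Theorem~\ref{thm: A}. Note that $X$ need not be zero-dimensional and $Y$ need not be minimal.

\begin{thm}\label{thm: interval}
Let $Y$ be an almost $1$-to-$1$ symbolic extension of a minimal system $(X,T)$. Put $D=D(Y)$ and suppose $a=\sup_\mu\mu(D)>0$.
\begin{enumerate}[(i)]
\item If $|Y_x|\leq2$ almost everywhere for each ergodic measure, then $S_D=[0,a]$.
\item If there are finitely many ergodic measures, and $|Y_x|<\infty$ almost everywhere for each of them, then $S_D\supseteq[a',a]$ for some $a'<a$.
\end{enumerate}
\end{thm}
\begin{proof}
The function $x\mapsto|Y_x|\in\N\cup\{\infty\}$ is Borel and invariant. So in both cases there is $q\in\N$ with $|Y_x|\leq q$ almost everywhere for all ergodic measures; in (i), we take $q=2$. Let
\[
 Z=\{(x,y^1,\ldots,y^q)\colon x\in X,\ y^1,\ldots,y^q\in Y_x\}
\]
with the diagonal action and the projection $p$ to $X$. Let $g=1$ if the symbols $y^1_0,\ldots,y^q_0$ are not all equal, and $g=0$ otherwise. Then $g$ is continuous and $g\leq\one_D\circ p$. In particular,
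\begin{equation}\label{eq: lift}
 \int g\,d\lambda\leq p_*\lambda(D)\leq a
\end{equation}
for every invariant $\lambda$.

By Proposition~\ref{prop: admissible} and Birkhoff's theorem, there is $x$ with $|Y_x|\leq q$ and $A_n\one_D(x)\to a$. If $z\in p^{-1}(x)$ lists all elements of $Y_x$, then $A_ng(z)\to a$. Hence some invariant measure on $Z$, and therefore some ergodic one, has $\int g\,d\lambda=a$. So the set $\mc E$ in Proposition~\ref{prop: criterion} is non-empty for each $\nu\in(0,a]$.

(i) Let $\lambda$ be ergodic with $\int g\,d\lambda>0$. By ergodicity, $y^1\neq y^2$ almost everywhere. As $p_*\lambda$ is ergodic, $Y_x=\{y^1,y^2\}$ almost everywhere, and thus $g=\one_D\circ p$ almost everywhere. Propositions~\ref{prop: criterion} and~\ref{prop: admissible} give $S_D=[0,a]$.

(ii) Suppose $r$ distinct ergodic measures on $Z$ project to the same $\mu$. They are carried by pairwise disjoint $\sigma$-compact sets, each of which projects to a set of full $\mu$-measure. So almost every $p$-fibre has at least $r$ elements, and $r\leq q^q$. Therefore $Z$ has finitely many ergodic measures. Choose $a'\in(0,a)$ such that none of them has $\int g\,d\lambda\in[a',a)$. For $\nu\in[a',a]$, every $\lambda\in\mc E$ then gives equality in \eqref{eq: lift}, so that $g=\one_D\circ p$ almost everywhere. Proposition~\ref{prop: criterion} yields $\nu\in S_D$.
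\end{proof}

\section{Extensions with prescribed Birkhoff spectrum}\label{sec: realisation}
We now turn to Theorem~\ref{thm: B}. Throughout this section, we fix a Cantor minimal system $(X,T)$, a number $a\in(0,1)$, an integer $R\geq2$, and $k\in\{1,2,\infty\}$.

We first construct a closed set $D_\infty$ of measure $a$. Being nowhere dense, it has to leave long gaps in every orbit. We let each gap be preceded by a much longer stretch on which the density of $D_\infty$ decreases in $k$ steps. For $k=2$, this is a variant of the thick and thin edges of \cite[Section~5]{F}. For $k=\infty$, the decrease is so gradual that the averages along a fixed orbit through $D_\infty$ do not register it.

\subsection{Labelling the blocks}
Put $k_n=\min\{n,k\}$ for $n\geq1$. We call $0,\ldots,k_n$ the \emph{states} and $0,\ldots,2k_n$ the \emph{labels} of level $n$. For each label $b$ of level $n$, define a map from the states of level $n+1$ to those of level $n$ by
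\begin{equation}\label{eq: phi}
 \phi_{n,b}(j)=\begin{cases}\min\{k_n,b\}&\text{if }j=k_{n+1},\\ \min\{j,(b-k_n)^+\}&\text{if }j<k_{n+1}.\end{cases}
\end{equation}
Observe that $\phi_{n,b}(j)$ is non-decreasing in both $j$ and $b$, and that
\begin{equation}\label{eq: phi properties}
\begin{gathered}
 \phi_{n,b}(j)\leq j,\qquad\phi_{n,b+1}(j)\leq\phi_{n,b}(j)+1,\\
 \phi_{n,0}(j)=0,\qquad\phi_{n,2k_n}(j)=\min\{j,k_n\}.
\end{gathered}
\end{equation}

We are going to choose non-empty clopen sets $B_1\supseteq B_2\supseteq\ldots$, a clopen set $W$, and continuous functions $b_n\colon X\to\{0,\ldots,2k_n\}$ which are constant on $B_n$-blocks. We call these blocks \emph{$n$-blocks} and denote their maximal length by $L_n$. The value of $b_n$ on an $n$-block is its \emph{label}. Each $(n+1)$-block is a concatenation of $n$-blocks. For a state $j$ of level $n$, set
\[
 K_n^j=\{x\in W\colon\phi_{1,b_1(x)}\circ\cdots\circ\phi_{n-1,b_{n-1}(x)}(j)=1\},\qquad D_n=K_n^{k_n}.
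\]
These sets are clopen, with $K_n^0=\emptyset$, $K_n^j\ssq D_n$, and $W=D_1\supseteq D_2\supseteq\ldots$. By definition,
\begin{equation}\label{eq: restriction}
 K_{n+1}^j\text{ coincides with }K_n^{\phi_{n,b}(j)}\text{ on each $n$-block with label }b.
\end{equation}
In particular, $D_{n+1}$ coincides with $D_n$ on $n$-blocks with label $2k_n$ and misses those with label $0$. Put
\[
 \eps_n=2^{-n}/R,\qquad\Delta_n=a\eps_n/(4R^{2n}).
\]

\begin{lem}\label{lem: labels}
We can choose $W$, $B_n$ and $b_n$ such that the following holds for all $n\geq1$.
\begin{enumerate}[(a)]
\item The proportion of $D_n$ in each $n$-block lies in $(a,a+\Delta_n]$.
\item Along each $(n+1)$-block, $b_n$ is non-increasing. If the block has length $h$ and contains $\ell_i$ points with $b_n\leq i$, then for some $m\geq L_n$,
\[
 R^im\leq\ell_i\leq2R^im\quad(0\leq i<2k_n)\qquad\text{and}\qquad\ell_{2k_n-1}\leq\eps_nh.
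\]
\end{enumerate}
\end{lem}
\begin{proof}
Choose $B_1$ such that all $1$-blocks have length at least $1/\Delta_1$. Let $W$ consist of the first $\lfloor ah\rfloor+1$ points of each $1$-block of length $h$. This gives (a) for $n=1$.

Suppose $B_n$ and $b_1,\ldots,b_{n-1}$ are chosen and (a) holds for $n$. Only finitely many proportions occur in (a), so all of them are at least $a+\delta$ for some $\delta>0$. Choose $B_{n+1}\ssq B_n$ such that the length $h$ of each $(n+1)$-block satisfies
\[
 \Delta_nh/a\geq L_n,\qquad\delta h>2R^{2n}L_n,\qquad\Delta_{n+1}h\geq2n(R^{2n}+L_n).
\]

Consider one such block and put $m^*=\lceil\Delta_nh/a\rceil$. Then $2R^{2n}m^*\leq\eps_nh$. Given an integer $m\in[L_n,m^*]$, label each of its $n$-blocks with the least $i<2k_n$ for which it meets the last $R^im$ points of the $(n+1)$-block. Use the label $2k_n$ if there is no such $i$. Then $R^im\leq\ell_i\leq R^im+L_n$ for $i<2k_n$, and (b) follows.

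Let $N(m)$ be the resulting number of points of $D_{n+1}$ in the block. Using (a) for $n$, we get
\[
 N(L_n)\geq(a+\delta)h-2R^{2n}L_n>ah,\qquad N(m^*)\leq(a+\Delta_n)h-am^*\leq ah.
\]
Raising $m$ by one increases each $\ell_i$ by at most $R^i+L_n$. It thus changes the label of at most $2n(R^{2n}+L_n)\leq\Delta_{n+1}h$ points. Hence the largest $m$ with $N(m)>ah$ satisfies $N(m)\leq(a+\Delta_{n+1})h$. We use this $m$ and obtain (a) for $n+1$. The choice depends only on the values of $\one_{B_n},\one_W,b_1,\ldots,b_{n-1}$ along the block, so $b_n$ is continuous.
\end{proof}

From now on, we use nothing about these data except (a) and (b). By (b), every $(n+1)$-block is longer than $L_n$, its first $n$-block has label $2k_n$, and its last $L_n$ points have $b_n=0$. Hence the closed set
\[
 D_\infty=\bigcap_nD_n
\]
is avoided by arbitrarily long orbit segments and is nowhere dense. By (a), $\mu(D_\infty)=a$ for every invariant measure $\mu$.

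\subsection{The spectrum of $D_\infty$}
A \emph{thread} of $x$ is a sequence $(j_n)_{n\geq1}$ of states with $j_n=\phi_{n,b_n(x)}(j_{n+1})$ for all $n$. Threads are non-decreasing. By monotonicity, each $x$ has a largest thread, namely
\[
 s_n(x)=\lim_{m\to\infty}\phi_{n,b_n(x)}\circ\cdots\circ\phi_{m-1,b_{m-1}(x)}(k_m),
\]
where the sequence on the right is non-increasing in $m$. The function $s_n$ is constant on $n$-blocks. By \eqref{eq: restriction}, $D_\infty$ coincides with $K_n^{s_n}$ on each of them.

\begin{lem}\label{lem: threads}
If $x\in D_\infty$, then $s_n(x)\to k$. Further, every $x\in X$ has only countably many threads.
\end{lem}
\begin{proof}
If $x\in D_\infty$, then $s_n(x)\geq s_1(x)=1$. Suppose $s_n(x)=j<k$ for all large $n$. Then eventually $j<k_{n+1}$, and \eqref{eq: phi} forces $b_n(x)>k_n$. But this means $\phi_{n,b_n(x)}(k_{n+1})=k_n$ for all large $n$. So eventually $s_n(x)=k_n>j$, a contradiction.

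For the second part, a thread with $j_n=k_n$ for infinitely many $n$ is the largest one. Every other thread satisfies $j_n=\min\{j_{n+1},(b_n(x)-k_n)^+\}$ for all large $n$. Hence
\[
 j_n=\min\Big\{\lim_{l\to\infty}j_l,\ \inf_{l\geq n}(b_l(x)-k_l)^+\Big\}
\]
for all large $n$. Such a thread is thus determined by its limit in $\{0,1,\ldots,\infty\}$.
\end{proof}

\begin{prop}\label{prop: small spectrum}
We have $S_{D_\infty}\ssq[0,a]$. If $k=2$, then $S_{D_\infty}\ssq\{0\}\cup[a-3/R,a]$. If $k=\infty$, then $S_{D_\infty}=\{0,a\}$.
\end{prop}
\begin{proof}
In view of Proposition~\ref{prop: admissible}, we only need a lower bound along the orbits which meet $D_\infty$. Let $x\in D_\infty$ and let $1\leq j<k$ be an integer. We show that
\begin{equation}\label{eq: loss}
 \limsup_{N\to\infty}A_N\one_{D_j\setminus D_\infty}(x)\leq2^{1-j}/R+2R^{j-k},
\end{equation}
where $R^{-\infty}=0$. By (a), $\liminf_NA_N\one_{D_j}(x)\geq a$. So the statement follows by taking $j=1$ if $k=2$, and by letting $j\to\infty$ if $k=\infty$.

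Let $J_n$ be the first positive time at which $x$ visits $B_n$. Since $b_n(x)\neq0$, the point $x$ is not in the last $n$-block of its $(n+1)$-block. Thus $J_n<J_{n+1}$. Take $n\geq j$ with $s_n(x)>j$, and consider a segment
\[
 \Gamma=\{T^tx\colon J_n\leq t<N\}\qquad\text{with }J_n<N\leq J_{n+1}.
\]
It lies in the $(n+1)$-block of $x$. Let $z\in\Gamma\cap(D_j\setminus D_\infty)$. Then $s_j(z)<k_j=j$. By the last identity in \eqref{eq: phi properties}, at least one of the following holds:
\begin{enumerate}[(1)]
\item $b_l(z)<2k_l$ for some $j\leq l<n$;
\item $s_n(z)<j$.
\end{enumerate}

For $l<n$, the segment $\Gamma$ starts at the beginning of an $(l+1)$-block. In each $(l+1)$-block, the points with $b_l<2k_l$ form a final piece of proportion at most $\eps_l$. Their proportion in any initial piece is no larger. Hence (1) holds for a proportion of at most $\sum_{l\geq j}\eps_l=2^{1-j}/R$ of $\Gamma$.

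Turning to (2), write $b=b_n(x)$. We have $s_{n+1}(z)=s_{n+1}(x)$ and $b_n(z)\leq b$. So \eqref{eq: phi properties} gives $s_n(z)\geq s_n(x)-(b-b_n(z))$. Thus (2) implies
\[
 b_n(z)\leq i,\qquad\text{where }i=b-1-(s_n(x)-j).
\]
This is impossible if $i<0$. Otherwise, note that all points of the $(n+1)$-block with $b_n\leq b-1$ come after the $n$-block of $x$, so that $J_{n+1}-J_n\geq\ell_{b-1}$. The points with $b_n\leq i$ are the last $\ell_i$ ones. By (b), their proportion in $\Gamma$ is at most
\[
 \ell_i/\ell_{b-1}\leq2R^{j-s_n(x)}.
\]

Apart from a fixed initial part, every orbit segment starting at $x$ is a disjoint union of segments like $\Gamma$, with $n$ as large as we please. As $s_n(x)\to k$, we obtain \eqref{eq: loss}.
\end{proof}

\subsection{Prescribing frequencies}
The next lemma does not involve any dynamics and will be used again in Section~\ref{sec: cantor}. Its first step is the classical fact that each non-empty analytic set is the range of a function of Baire class one. For $r\geq0$, let $I_r=\{t\in\Z\colon r^2\leq t<(r+1)^2\}$.

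\begin{lem}\label{lem: selection}
Let $P$ be a Cantor set and $S\ssq[0,a]$ non-empty and analytic. Let $u_t\colon P\to\{0,1\}$ $(t\geq0)$ be continuous with $\frac1n\sum_{t<n}u_t(p)\to a$ for each $p\in P$. Then there are clopen sets $Q_r\ssq P$ such that, with $\xi_t=u_t\one_{Q_r}$ for $t\in I_r$, the limit
\[
 \nu(p)=\lim_{n\to\infty}\frac1n\sum_{t<n}\xi_t(p)
\]
exists for each $p\in P$, and $\nu(P)=S$.
\end{lem}
\begin{proof}
Identify $P$ with $\{0,1\}^\N$. The set $P^*$ of sequences with infinitely many ones is homeomorphic to $\N^\N$, so there is a continuous surjection $\chi\colon P^*\to S$. Given $p$, delete the trailing zeros from the word $p_1\ldots p_r$, append $111\ldots$, and let $\nu_r(p)$ be the value of $\chi$ at the resulting sequence. Each $\nu_r$ is locally constant. If $p\in P^*$, then $\nu_r(p)\to\chi(p)$. Otherwise, $\nu_r(p)$ is eventually constant. So $\nu=\lim_r\nu_r$ exists and $\nu(P)=S$.

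Write $N_n=\sum_{t<n}\xi_t$ and recursively define the clopen sets
\[
 Q_r=\{p\in P\colon N_{r^2}(p)<\nu_r(p)r^2\}.
\]
Note that $Q_0=\emptyset$. Fix $p$ and drop it from the notation. As $n\to\infty$, we have, uniformly in $r\leq\sqrt n$,
\[
 |I_r|=o(n),\qquad\nu_rr^2=\nu r^2+o(n),\qquad\sum_{r^2\leq t<n}u_t=a(n-r^2)+o(n).
\]
If $r<\sqrt n$ is maximal with $p\in Q_r$, then $N_n\leq\nu_rr^2+|I_r|\leq\nu n+o(n)$. If there is no such $r$, then $N_n=0$. On the other hand, if $r<\sqrt n$ is maximal with $p\notin Q_r$, then
\[
 N_n\geq\nu_rr^2+\sum_{r^2\leq t<n}u_t-|I_r|=\nu r^2+a(n-r^2)+o(n)\geq\nu n+o(n),
\]
since $a\geq\nu$. Hence $N_n/n\to\nu$.
\end{proof}

\subsection{Extending $X$}
Suppose that for each $n$ and $x$ we are given a set $\Lambda_n(x)$ of states of level $n$, which we call \emph{permitted}. We assume that $\Lambda_n$ is locally constant and constant on $n$-blocks, and that
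\begin{equation}\label{eq: permitted}
 \{0,k_n\}\ssq\Lambda_n(x),\qquad\phi_{n,b_n(x)}(\Lambda_{n+1}(x))\ssq\Lambda_n(x).
\end{equation}
For example, we may permit all states.

\begin{prop}\label{prop: extension}
Let $S$ be analytic with $S_{D_\infty}\ssq S\ssq[0,a]$. Then $X$ has a minimal almost $1$-to-$1$ symbolic extension whose discontinuity set $D$ satisfies $S_D=S$ and $\mu(D)=a$ for every invariant $\mu$. Its fibres are countable. If $|\Lambda_n(x)|\leq q$ for all $n$ and $x$, they have at most $q$ elements.
\end{prop}
\begin{proof}
By Proposition~\ref{prop: minimal}, it suffices to find an extension with all these properties except minimality.

We start with an extension whose discontinuity set is $D_\infty$. Say that $y\in\{0,1\}^\Z$ \emph{has state $j$} on an $n$-block of the orbit of $x$ if $y_t=\one_{K_n^j}(T^tx)$ whenever $T^tx$ belongs to that block. Let $Y^n$ be the set of all $(x,y)$ such that $y$ has a permitted state on each $n$-block of the orbit of $x$. These sets are closed and invariant. They decrease by \eqref{eq: restriction} and \eqref{eq: permitted}. Put $Y^\infty=\bigcap_nY^n$.

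Each $y\in Y^\infty_x$ satisfies $y_t\leq\one_{D_\infty}(T^tx)$ for all $t$. The zero sequence lies in $Y^\infty_x$. So does $(\one_{D_\infty}(T^tx))_t$, because $s_n\in\Lambda_n$ by \eqref{eq: permitted}. Hence $D(Y^\infty)=D_\infty$.

Next, we count the elements of $Y^\infty_x$. If the blocks containing $x$ do not exhaust its orbit, then the orbit meets $\bigcap_nB_n$, and we may assume that $x$ itself lies in this set. In that case, the blocks exhaust the forward orbit. Moreover, for $t<0$ we have $b_n(T^tx)=0$ for large $n$, so that $y_t=0$ for all $y\in Y^\infty_x$. In either case, $y\in Y^\infty_x$ is determined by its restrictions to the increasing sequence of blocks containing $x$. At most $|\Lambda_n(x)|$ restrictions to the $n$-block occur, which gives the bound $q$. Further, by \eqref{eq: restriction} and a diagonal argument, there is a thread $(j_n)$ of $x$ such that $y$ has state $j_n$ on the $n$-block of $x$ for each $n$. This thread determines $y$. So $Y^\infty_x$ is countable by Lemma~\ref{lem: threads}.

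We now add the missing frequencies. By Lemma~\ref{lem: wandering}, there is a Cantor set $P$ whose iterates are pairwise disjoint and avoid $D_\infty$. Choose levels $n(r)\to\infty$ with $L_{n(r)}/r\to0$. For $t\in I_r$ and $p\in P$, put $u_t(p)=1$ if $T^tp\in D_{n(r)}$ and the $n(r)$-block of $T^tp$ is contained in $\{T^sp\colon s\in I_r\}$. Otherwise, put $u_t(p)=0$. These functions are continuous. Complete $n(r)$-blocks cover all but at most $2L_{n(r)}$ of the $2r+1$ times in $I_r$. Hence, by (a), the average of $u_t(p)$ over $I_r$ tends to $a$, and so does $\frac1n\sum_{t<n}u_t(p)$.

Let $\xi_t$ and $\nu$ be given by Lemma~\ref{lem: selection}, and put $\xi_t=0$ for $t<0$. This defines a continuous map $\xi\colon P\to\{0,1\}^\Z$. Set
\[
 Y=Y^\infty\cup\{(T^ip,\sigma^i\xi(p))\colon p\in P,\ i\in\Z\}.
\]

To see that $Y$ is closed, fix $n$ and choose $r_0$ with $n(r)\geq n$ for $r\geq r_0$. Consider an $n$-block of the orbit of $p\in P$ which avoids the times in $[0,r_0^2)$. Either $\xi(p)$ vanishes on it, or it lies in an $n(r)$-block with $r\geq r_0$ on which $\xi(p)$ has state $k_{n(r)}$. In both cases, $\xi(p)$ has a permitted state on it. Therefore every limit of points $(T^ip,\sigma^i\xi(p))$ with $p\in P$ and $|i|\to\infty$ lies in $Y^n$ for each $n$, and hence in $Y^\infty$. Limits with bounded $i$ lie in $Y$ by the continuity of $\xi$.

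So $Y$ is a symbolic extension. We have $Y_{T^ip}=\{0,\sigma^i\xi(p)\}$ for $p\in P$, and all other fibres are those of $Y^\infty$. Consequently, the fibre bounds persist and
\[
 D=D(Y)=D_\infty\cup\{T^tp\colon p\in P,\ \xi_t(p)=1\}.
\]
The orbit of $p\in P$ visits $D$ with frequency $\nu(p)$. Orbits which miss $P$ visit $D$ exactly when they visit $D_\infty$. Thus $S\ssq S_D\ssq S\cup S_{D_\infty}=S$. As $0\in S_D$, the set $D$ is nowhere dense. Finally, $\mu(D)=a$ because $P$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
For (i) and (ii), let $X$ be the given subshift and permit all states. We apply Propositions~\ref{prop: small spectrum} and~\ref{prop: extension} with $k=\infty$ for (i), with $k=2$ and $3/R\leq a-a'$ if $S\supseteq[a',a]$, and with $k=1$ if $S=[0,a]$.

For (iii), start with any infinite minimal subshift $X$ and $k=\infty$, so that $k_n=n$. We pass to a larger base which records, on each block, the only state besides $0$ and $n$ that we need to permit. For a state $v$ of level $n+1$, define
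\[
 \psi_{n,b}(v)=\begin{cases}
 \phi_{n,b}(v)&\text{if }b\geq n,\\
 b&\text{if }0<b<n,\\
 \one_{\{n+1\}}(v)&\text{if }b=0.
 \end{cases}
\]
By \eqref{eq: phi}, the map $\phi_{n,b}$ fixes $0$ and sends $n+1$ to $n$ if $b\geq n$. It only takes the values $0$ and $b$ if $b<n$. Hence
\begin{equation}\label{eq: three states}
 \phi_{n,b}(\{0,v,n+1\})\ssq\{0,\psi_{n,b}(v),n\}.
\end{equation}

Consider the set of all $(x,v_1,v_2,\ldots)\in X\times\prod_n\{0,\ldots,n\}^\Z$ such that each $v_n$ is constant on the $n$-blocks of the orbit of $x$ and
\[
 v_n(t)=\psi_{n,b_n(T^tx)}(v_{n+1}(t))\qquad(n\geq1,\ t\in\Z).
\]
This set is closed and invariant under the coordinatewise shift. It is non-empty by compactness, since any choice of $v_N$ determines suitable $v_{N-1},\ldots,v_1$. Let $X'$ be a minimal subset. It factors onto $X$.

Suppose $v_{n+1}$ has the value $v$ on some $(n+1)$-block. Then $v_n=\min\{v,n\}$ on the first $n$-block within it, and $v_n=\one_{\{n+1\}}(v)$ on the last one. These two values determine $v$. By induction, $x$ and $v_1$ determine all $v_n$. So $X'$ is isomorphic to an infinite minimal subshift.

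Pull $W$, $B_n$ and $b_n$ back to $X'$. Properties (a) and (b) of Lemma~\ref{lem: labels} remain true, so all of the above applies to $X'$. By \eqref{eq: three states}, the sets
\[
 \Lambda_n(x,v_1,v_2,\ldots)=\{0,v_n(0),n\}
\]
satisfy \eqref{eq: permitted}. Propositions~\ref{prop: small spectrum} and~\ref{prop: extension} now give an extension of $X'$ which realises $S$ and has at most three elements in each fibre.
\end{proof}

Corollary~\ref{cor: C} is immediate from Proposition~\ref{prop: admissible} and Theorems~\ref{thm: A} and~\ref{thm: B}.

\begin{rem}
Taking $S=\{0,a\}$, we see from Theorem~\ref{thm: A} that $X'$ has infinitely many ergodic measures. For a uniquely ergodic base, the answer to the question in \cite{F} thus depends on the fibres: a two-point spectrum can be achieved with countable fibres, but never with finite ones.
\end{rem}

\section{Birkhoff spectra of fat Cantor sets}\label{sec: cantor}
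To prove Theorem~\ref{thm: D}, we construct a set with two-point spectrum in a zero-dimensional model and carry it over by a measurable isomorphism. For this to preserve compactness, the set must lie in a given compact set on which the isomorphism is continuous. The construction in Section~\ref{sec: realisation} offers no such control, so we use a different one.

\subsection{Two-point spectra}
The functions $f_i$ below are obtained by the iteration which Rubio de Francia \cite{RdF} introduced in the theory of weighted inequalities. As explained in the introduction, the statement is closely related to \cite{BDHMS,FGMN}.

\begin{prop}\label{prop: two point}
Let $(X,T)$ be a uniquely ergodic Cantor minimal system with invariant measure $\mu$. Let $0<a<1$ and $\eps=(1-a)^2/64$. Every compact set $L$ with $\mu(L)>1-\eps$ contains a compact set $C$ such that $\mu(C)=a$ and $A_n\one_C(x)\to a$ for all $x\in C$.
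\end{prop}
\begin{proof}
Write the open set $X\setminus L$ as a union of clopen sets $O_i$ $(i\geq1)$ with $\mu(O_i)\leq4^{1-i}\eps$.

If $g$ is continuous, then $A_ng\to\int g\,d\mu$ uniformly. So $Mg$ is the uniform limit of $\max\{\int g\,d\mu,A_1g,\ldots,A_Ng\}$ and hence continuous. As $0\leq M^j\one_{O_i}\leq1$ for all $j$, the functions
\[
 f_i=\sum_{j\geq0}4^{-j}M^j\one_{O_i}
\]
are continuous. By their definition and \eqref{eq: maximal}, they satisfy
\begin{equation}\label{eq: weights}
 f_i\geq\one_{O_i},\qquad A_nf_i\leq4f_i\quad(n\geq1),\qquad\int f_i\,d\mu\leq2\mu(O_i)^{1/2}.
\end{equation}
Thus $f=\sum_if_i$ is lower semicontinuous, $f\geq1$ outside $L$, and $\int f\,d\mu\leq4\sqrt\eps$.

Choose $\tau\in(1/2,1)$ with $\mu(f=\tau)=0$. The set $\{f\leq\tau\}$ is compact and contained in $L$. By Markov's inequality, its measure exceeds $1-8\sqrt\eps=a$. Identify $X$ with a subset of $\R$. Since $\mu$ has no atoms, there is $\theta\in\R$ such that
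\[
 C=\{f\leq\tau\}\cap(-\infty,\theta]
\]
has measure $a$.

Fix $x\in C$ and $\delta>0$. For $l\geq1$, put $r_l=\sum_{i>l}f_i$ and
\[
 U_l=\{f_1+\cdots+f_l<\tau-\delta\}\cap(-\infty,\theta).
\]
The set $U_l$ is open, so $\liminf_nA_n\one_{U_l}(x)\geq\mu(U_l)$ by unique ergodicity. On $U_l\setminus C$, we have $r_l>\delta$. With \eqref{eq: weights}, this gives $A_n\one_{U_l\setminus C}(x)\leq4r_l(x)/\delta$ for all $n$. Therefore
\[
 \liminf_{n\to\infty}A_n\one_C(x)\geq\mu\big(\{f<\tau-\delta\}\cap(-\infty,\theta)\big)-4r_l(x)/\delta.
\]
Since $f(x)<\infty$, we have $r_l(x)\to0$. Letting first $l\to\infty$ and then $\delta\to0$ shows $\liminf_nA_n\one_C(x)\geq a$. The opposite inequality for the limit superior is part of Proposition~\ref{prop: admissible}; note that $C$ is closed, which is all that its proof uses for this bound.
\end{proof}

\subsection{Arbitrary spectra}
\begin{proof}[Proof of Theorem~\ref{thm: D}]
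Put $a=\max S$. By the theorems of Birkhoff and Egorov and the separability of $C(X)$, there is a Borel set of positive measure on which $A_ng\to\int g\,d\mu$ uniformly, for each continuous $g$. By Lemma~\ref{lem: wandering}, it contains a Cantor set $P$ with pairwise disjoint iterates. The union of these iterates is null.

The Jewett--Krieger Theorem provides a uniquely ergodic Cantor minimal system $(X',T')$ and a measure-preserving equivariant Borel bijection $\psi\colon X_0'\to X_0$ between invariant Borel sets of full measure. We may assume $X_0\cap P=\emptyset$. By Lusin's theorem, $\psi$ is continuous on compact sets $L\ssq X_0'$ of measure arbitrarily close to $1$. Take such a set $L$, let $C'\ssq L$ be given by Proposition~\ref{prop: two point}, and put $C_0=\psi(C')$. Then $C_0$ is compact and totally disconnected, has measure $a$, and is disjoint from all iterates of $P$. As $\psi$ is injective and equivariant, each point of $C_0$ visits $C_0$ with frequency $a$. So every point of $X$ visits $C_0$ with frequency $0$ or $a$.

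Let $N_j$ be the open $1/j$-neighbourhood of $C_0$. Since $P$ is zero-dimensional, there are continuous functions $u_t^j\colon P\to\{0,1\}$ with
\[
 \one_{N_{j+1}}(T^tp)\leq u_t^j(p)\leq\one_{N_j}(T^tp)\qquad(t\geq0,\ j\geq1).
\]
They are non-increasing in $j$. Apply the uniform convergence on $P$ to a continuous function between $\one_{C_0}$ and $\one_{N_{j+1}}$. This gives times $t_1<t_2<\ldots$ such that
\[
 \frac1n\sum_{t<n}u_t^j(p)\geq a-1/j\qquad(n\geq t_j,\ p\in P).
\]
Put $u_t=u_t^j$ for $t_j\leq t<t_{j+1}$, and $u_t=u_t^1$ for $t<t_1$. If $t_j\leq n<t_{j+1}$, then $u_t\geq u_t^j$ for all $t<n$. Hence the averages $\frac1n\sum_{t<n}u_t(p)$ have limit inferior at least $a$. Their limit superior is at most $\mu(\overline{N_j})$ for each $j$, and thus at most $\mu(C_0)=a$. So Lemma~\ref{lem: selection} applies and yields continuous functions $\xi_t\leq u_t$ whose averages converge to a function $\nu$ with $\nu(P)=S$.

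To rule out isolated points, we alter the $\xi_t$ at a sparse set of times. Take $p_0\in P$ and a sequence $(z_j)$ in $C_0$ all of whose tails are dense in $C_0$. By minimality, there are increasing times $\tau_j\geq2^j$ with $d(T^{\tau_j}p_0,z_j)<1/j$. Redefine $\xi_{\tau_j}$ to be $1$ on a clopen neighbourhood of $p_0$ in $P$ which $T^{\tau_j}$ maps into $N_j$. This does not affect $\nu$. Now set
\[
 P_t=\{p\in P\colon\xi_t(p)=1\},\qquad C=C_0\cup\bigcup_{t\geq0}T^tP_t.
\]

The sets in this union are pairwise disjoint. Each $T^tP_t$ is empty or a Cantor set, and each neighbourhood of $C_0$ contains all but finitely many of them. Hence $C$ is compact and each $T^tP_t$ is clopen in $C$. It follows that $C$ is totally disconnected. Every point of $C_0$ is a limit of points $T^{\tau_j}p_0\in C\setminus C_0$, so $C$ has no isolated points. Thus $C$ is a Cantor set, and $\mu(C)=\mu(C_0)=a$.

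The orbit of $p\in P$ visits $C$ with frequency $\nu(p)$. Orbits which miss $P$ visit $C$ with frequency $0$ or $a$, and both values lie in $S$. So all frequencies exist and form the set $S$. Since $0$ is among them, $C$ is nowhere dense.

For an irrational rotation, we apply this with $\mu=\Leb$. Conversely, Cantor sets in $\T^1$ are nowhere dense, so the spectrum of a fat one is admissible by Proposition~\ref{prop: admissible}.
\end{proof}

\end{document}
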